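\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Cc}{{\mathcal C}}

\begin{document}

\title{Supersolutions and the Fujita problem\\ for monotone parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the system
$$
\left\{
\begin{array}{ll}
\partial_t u_i=d_i\Delta u_i+F_i(u_1,\dots,u_k),\qquad & x\in\Omega,\,\,\,t>0,\vspace{5pt}\\
{\mathcal B}_iu_i=0, & x\in\partial\Omega,\,\,\,t>0,
\end{array}
\right.
\qquad i=1,\dots,k,
$$
has a positive global-in-time solution. Here $\Omega$ is $\R^N$ or a cone, $d_i>0$, each
${\mathcal B}_i$ is the Dirichlet or the Neumann condition, and the $F_i$ are arbitrary continuous,
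nonnegative and nondecreasing functions. Such a solution exists if and only if the ordinary differential system
$y_i'=F_i(y)-\nu_iy_i/t$ has a positive solution on a half-line, where $t^{-\nu_i}$ is the decay rate of the
$i$-th linear flow. We build supersolutions from the orbits of this system and obtain two-sided estimates
whose constants do not depend on $F$. When the $F_i$ are sums of products of powers, the criterion becomes a finite
set of linear inequalities which decides every critical case. We also find the life span of small solutions in the subcritical case,
up to a logarithmic factor that cannot be removed in general.
\end{abstract}

\section{Introduction}
We study the system of $k$ semilinear heat equations
\begin{equation}
\label{eq:1.1}
\left\{
\begin{array}{ll}
\partial_t u_i=d_i\Delta u_i+F_i(u),\qquad & x\in\Omega,\,\,\,t>0,\vspace{5pt}\\
{\mathcal B}_iu_i=0, & x\in\partial\Omega,\,\,\,t>0,\vspace{5pt}\\
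u_i(x,0)=u_{i,0}(x)\ge0, & x\in\Omega,
\end{array}
\right.
\qquad i=1,\dots,k,
\end{equation}
where $u=(u_1,\dots,u_k)$ and $d_i>0$. The domain $\Omega$ is either $\R^N$ or the cone over a smooth proper subdomain of the
unit sphere (a half-line if $N=1$). Each ${\mathcal B}_i$ is the Dirichlet or the Neumann condition.
Our only assumption on $F=(F_1,\dots,F_k)$ is the following.
\begin{itemize}
\item[(F)] Each $F_i:[0,\infty)^k\to[0,\infty)$ is continuous, and nondecreasing in every variable.
\end{itemize}
The Fujita problem asks whether \eqref{eq:1.1} has a positive global-in-time solution.
It has a large literature, surveyed in \cite{DL} and \cite{QS}.

If $\Omega$ is a cone, let $\gamma>0$ be the degree of the positive homogeneous harmonic function in $\Omega$
that vanishes on $\partial\Omega$. Put $\gamma_i=\gamma$ if ${\mathcal B}_i$ is the Dirichlet condition, and
$\gamma_i=0$ if it is the Neumann condition or if $\Omega=\R^N$. Set
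$$
\nu_i:=\frac{N+\gamma_i}{2}.
$$
Solutions of the $i$-th linear equation with nonnegative, compactly supported data decay like $t^{-\nu_i}$.
The following results are the closest to ours.
\begin{itemize}
\item[(A)] Let $k=1$ and $F(u)=u^p$ with $p>1$. A positive global-in-time solution exists if and only if
$p>1+1/\nu_1$. See \cite{F,H,KST} for $\R^N$ and \cite{BL,LM} for the Dirichlet problem in cones.
For general $F$ in $\R^N$, integral criteria are known under convexity or scaling hypotheses \cite{KST,LS,S}.
Under such hypotheses Laister and Sier\.{z}\c{e}ga \cite{LS} showed that the problem is equivalent to the same problem for
$y'=F(y)-Ny/(2t)$.
\item[(B)] Let $k=2$, $\Omega=\R^N$ and $F(u)=(u_2^p,u_1^q)$ with $pq>1$. The criterion is
$$
\frac{\max\{p,q\}+1}{pq-1}<\frac N2 .
$$
This is due to Escobedo and Herrero \cite{EH}. Extensions cover $d_1\ne d_2$ \cite{FLU,U}, the Dirichlet problem in cones \cite{L}
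and cyclic systems of $k$ equations \cite{R}.
\item[(C)] Let $k=2$, $\Omega=\R^N$ and $d_1=d_2$. Escobedo and Levine \cite{EL} analyzed, case by case, the
strongly coupled nonlinearity $F(u)=(u_1^{p_{11}}u_2^{p_{12}},u_1^{p_{21}}u_2^{p_{22}})$.
\item[(D)] Let $F_i(u)=\prod_ju_j^{p_{ij}}$, with equal diffusion coefficients and Dirichlet conditions, so that all $\nu_i$ equal some $\nu$.
Ishige, Kawakami and Sier\.{z}\c{e}ga \cite{IKS} showed that a positive global-in-time solution exists if
$$
\sum_{j=1}^k\frac{p_{ij}}{\alpha_j}-\frac1{\alpha_i}>\frac1\nu,\qquad i=1,\dots,k,
$$
for some $\alpha_1,\dots,\alpha_k\ge1$. They state this for $k=2$ and indicate the general case.
\end{itemize}
The sharp results (A)--(C) were obtained one system at a time, and they rely on convexity or on the form of the powers.
To our knowledge no necessary and sufficient condition has been available for \eqref{eq:1.1}, even for general products of powers
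in $\R^N$ with $k=3$.

Our aim is to solve the Fujita problem for \eqref{eq:1.1} under (F) alone. We prove in Theorem~\ref{Theorem:3.2} that
\eqref{eq:1.1} has a positive global-in-time solution if and only if
\begin{equation}
\label{eq:1.2}
y_i'+\frac{\nu_i}{t}\,y_i=F_i(y),\qquad i=1,\dots,k,
\end{equation}
has a positive solution on some half-line $[t_0,\infty)$. In particular the answer never depends on $d_1,\dots,d_k$.
When each $F_i$ is a finite sum of products of powers with positive coefficients, Theorem~\ref{Theorem:4.1} turns the criterion into
explicit linear inequalities, with no restriction on $k$ or on the exponents. In contrast with (A) and (B), a critical case may admit global-in-time
solutions. We do not treat general domains, reactions that change sign, or degenerate diffusion.
For the last of these see \cite{M}, where the threshold turns out not to be the one predicted by the linear decay rates.

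We now describe the method. For comparison, the authors of \cite{IKS} tie all components to a single scalar function.
Their supersolution is $(w^{1/\alpha_1},\dots,w^{1/\alpha_k})$, where $w$ solves a scalar parabolic equation.
Thus it takes its values on a fixed curve in $\R^k$, and a monotone iteration produces a solution below it.
This particular curve suits power nonlinearities, and the use of $w$ requires equal diffusion coefficients.

Our supersolutions are built from an orbit $y$ of \eqref{eq:1.2} and the scalar function $t+|x|^2$.
If $y$ is decreasing, the supersolution is $y(t+|x|^2)$ after a rescaling, and for $y_i=t^{-\theta_i}$ we recover the curve of \cite{IKS}.
A general orbit is not monotone, and we use instead
\begin{equation}
\label{eq:1.3}
\overline{u}_i(x,t):=\inf_{t\le s\le t+|x|^2}y_i(s).
\end{equation}
By (F) we have $F_i(\overline{u}(x,t))\le F_i(y(s))$ for \emph{every} $s\in[t,t+|x|^2]$.
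The freedom to choose $s$ according to the position of $(x,t)$ takes the place of convexity and homogeneity.
In the opposite direction, the infimum of a solution over a suitable ball of radius comparable to $\sqrt t$ is bounded below
by a solution of the same ordinary differential system. Both estimates lose a constant factor in front of $F$. This loss is harmless, because
multiplying $F$ by a constant in \eqref{eq:1.2} amounts to a change of the unit of time.

As noted in (A), equation \eqref{eq:1.2} with $k=1$ comes from \cite{LS}. Power weights in $t+|x|^2$ are classical (see \cite{LN,QS}).
Lower bounds on balls were used in place of Jensen's inequality in \cite{LRSV}, for local existence in Lebesgue spaces.

Section~2 contains the notion of solution and the linear estimates. In Section~3 we compare \eqref{eq:1.1} with
\eqref{eq:1.2} and prove the general criterion. Section~4 treats power nonlinearities. There we use the curve of powers from
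\cite{IKS} for existence, and weighted products of the components, obtained from it by linear programming duality, for nonexistence.

\section{Preliminaries}
Inequalities between vectors are understood componentwise. The letters $c$ and $C$ stand for positive constants that may change from line to line.
Let $G_i(x,z,t)$ be the heat kernel of $d_i\Delta$ in $\Omega$ under the condition ${\mathcal B}_i$, and write
$[S_i(t)\varphi](x)=\int_\Omega G_i(x,z,t)\varphi(z)\,dz$. Then $S_i(t)1\le1$. Put
$$
\omega_i(x,t):=\min\{1,|x|/\sqrt t\}^{\gamma_i}.
$$
\begin{lemma}
\label{Lemma:2.1}
For $x,z\in\Omega$ and $t>0$,
\begin{equation}
\label{eq:2.1}
G_i(x,z,t)\le C|z|^{\gamma_i}\,(t+|x-z|^2)^{-\nu_i}.
\end{equation}
If $\Omega'\subset\Omega$ is the cone generated by a compact subset of $\Omega\setminus\{0\}$, then for $x,z\in\Omega'$ and $t>0$,
\begin{equation}
\label{eq:2.2}
G_i(x,z,t)\ge c\,t^{-\frac N2}\omega_i(x,t)\,\omega_i(z,t)\exp\left(-C\frac{|x-z|^2}{t}\right),
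\end{equation}
where the constants may depend on $\Omega'$.
\end{lemma}
{\bf Proof.}
For $\R^N$ and the half-line the kernels are explicit. Otherwise $\Omega$ is a uniform domain.
Let $h=1$ in the Neumann case. In the Dirichlet case let $h$ be the harmonic function of degree $\gamma$ from Section~1.
By \cite{GS}, $G_i$ is bounded above and below by expressions of the form
$$
C_1\frac{h(x)h(z)}{\sqrt{V(x,\sqrt t)\,V(z,\sqrt t)}}\exp\left(-C_2\frac{|x-z|^2}{t}\right).
$$
Here $V(x,r)$ is the integral of $h^2$ over the ball with center $x$ and radius $r$ for the inner metric of $\Omega$,
which is comparable to the Euclidean metric.

We have $V(x,r)\le Cr^N(|x|+r)^{2\gamma_i}$, and by scaling $V(x,r)\ge cr^{N+2\gamma_i}$ when $|x|\le r$.
Moreover $V(x,r)\ge cr^Nh(x)^2$. In the Dirichlet case this holds because $h^2$, extended by zero, is subharmonic.
Hence $h(x)V(x,\sqrt t)^{-1/2}\le Ct^{-N/4}\omega_i(x,t)$ in $\Omega$. The reverse inequality holds in $\Omega'$, where
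$h(x)\ge c|x|^{\gamma_i}$. This gives \eqref{eq:2.2}, and also
$G_i\le C|z|^{\gamma_i}t^{-\nu_i}e^{-c|x-z|^2/t}$, which implies \eqref{eq:2.1}.
$\Box$\vspace{5pt}

It is convenient to allow infinite values. We extend $F$ to $[0,\infty]^k$ by monotone limits. The extension is nondecreasing
and continuous along increasing sequences. Write $u_0=(u_{1,0},\dots,u_{k,0})$ and
$$
\Phi_i[u](t):=S_i(t)u_{i,0}+\int_0^tS_i(t-s)F_i(u(s))\,ds .
$$
A measurable function $u:\Omega\times(0,\infty)\to[0,\infty]^k$ is a \emph{solution} of \eqref{eq:1.1} if $u=\Phi[u]$ everywhere,
and a \emph{supersolution} if $u\ge\Phi[u]$. A solution is \emph{positive} if no component of $u_0$ vanishes almost everywhere.
It is \emph{global-in-time} if it is bounded in $\Omega\times(0,T)$ for every $T<\infty$.

Let $K>0$, and let $\psi_1,\dots,\psi_k$ be nonnegative nonincreasing functions on $(0,\infty)$. We define solutions and supersolutions of
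\begin{equation}
\label{eq:2.3}
y_i(t)=Kt^{-\nu_i}\int_0^t\left[s^{\nu_i-1}\psi_i(s)+s^{\nu_i}F_i(y(s))\right]ds,\qquad t>0,
\end{equation}
in the same way. This is the integral form of $y_i'+\nu_iy_i/t=K(F_i(y)+\psi_i/t)$.
\begin{lemma}
\label{Lemma:2.2}
The iterates $u^{(0)}=0$, $u^{(m+1)}=\Phi[u^{(m)}]$ increase to a solution of \eqref{eq:1.1} that lies below every supersolution.
The same holds for \eqref{eq:2.3}.
\end{lemma}
{\bf Proof.}
We argue as in \cite[Lemma~2.2]{IKS}. Since $\Phi$ preserves order, the iterates increase and stay below any supersolution.
The monotone convergence theorem shows that their limit is a solution.
$\Box$\vspace{5pt}

We call this limit the \emph{minimal solution}, and denote the minimal solution of \eqref{eq:2.3} by $y^K$.
For bounded $u_0$, the \emph{life span} $T(u_0)$ is the supremum of those $T$ for which the minimal solution of \eqref{eq:1.1} is bounded in
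$\Omega\times(0,T)$. If $F$ is locally Lipschitz continuous, it is the usual maximal existence time.

The next lemma is the estimate behind \eqref{eq:1.3}.
\begin{lemma}
\label{Lemma:2.3}
There is a constant $C_*$ such that the following holds for all $i$, all $x\in\Omega$ and all $0<t\le s\le t+|x|^2$.
\begin{itemize}
\item[{\rm (i)}] If $\psi\ge0$ is nonincreasing and $0\le\varphi(z)\le\psi(|z|^2)$, then
$$
[S_i(t)\varphi](x)\le C_*s^{-\nu_i}\int_0^s\sigma^{\nu_i-1}\psi(\sigma)\,d\sigma .
$$
\item[{\rm (ii)}] Let $f$ and $H$ be measurable with values in $[0,\infty]$. Assume that $H(z,\tau)\le f(\sigma)$ whenever $\tau\le\sigma\le\tau+|z|^2$. Then
$$
\int_0^t[S_i(t-\tau)H(\tau)](x)\,d\tau\le C_*s^{-\nu_i}\int_0^s\sigma^{\nu_i}f(\sigma)\,d\sigma .
$$
\end{itemize}
\end{lemma}
{\bf Proof.}
Let $0\le\tau<\min\{t,s/8\}$ and $|z|^2<s/4$. Then
$$
s\le t+|x|^2\le(t-\tau)+\frac s8+2|x-z|^2+\frac s2 ,
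$$
so that $(t-\tau)+|x-z|^2\ge3s/16$. For such $\tau$ and $z$, \eqref{eq:2.1} gives
\begin{equation}
\label{eq:2.4}
G_i(x,z,t-\tau)\le C|z|^{\gamma_i}s^{-\nu_i}.
\end{equation}

We prove (i). The set $\{|z|^2\ge s/4\}$ contributes at most
$$
\psi(s/4)\le\nu_i(s/4)^{-\nu_i}\int_0^{s/4}\sigma^{\nu_i-1}\psi(\sigma)\,d\sigma .
$$
On the remaining set we use \eqref{eq:2.4} with $\tau=0$ and polar coordinates.

To prove (ii), we divide $\Omega\times(0,t)$ into three parts and choose $\sigma$ differently in each.
Where $\tau\ge s/8$ we use $H\le f(\tau)$. This part contributes at most $\int_{s/8}^sf\,d\sigma$.

Where $\tau<s/8$ and $|z|^2\ge s/4$, the interval $[\tau,\tau+|z|^2]$ contains $[s/8,s/4]$. Hence
$H\le(8/s)\int_{s/8}^{s/4}f\,d\sigma$, and this part contributes at most $\int_{s/8}^{s/4}f\,d\sigma$.
Both contributions are bounded by $8^{\nu_i}s^{-\nu_i}\int_0^s\sigma^{\nu_i}f\,d\sigma$.

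Where $\tau<s/8$ and $|z|^2<s/4$, we use $H\le f(\tau+|z|^2)$ and \eqref{eq:2.4}. With $\sigma=\tau+|z|^2<s$ as a new variable,
this part contributes at most
$$
Cs^{-\nu_i}\int_0^sf(\sigma)\int_{|z|^2<\sigma}|z|^{\gamma_i}\,dz\,d\sigma
=Cs^{-\nu_i}\int_0^s\sigma^{\nu_i}f(\sigma)\,d\sigma .
$$
Adding the three parts, we obtain (ii).
$\Box$\vspace{5pt}

Fix a closed ball $E\subset\Omega$ whose center is a unit vector and whose radius is less than $1/2$. Put $E_t:=\sqrt t\,E$.
Then $\sqrt t/2\le|x|\le2\sqrt t$ for $x\in E_t$.
\begin{lemma}
\label{Lemma:2.4}
There is a constant $c_*>0$ such that the following holds for all $i$, all $t>0$ and all $x\in E_t$.
\begin{itemize}
\item[{\rm (i)}] For $0<s<t$ we have $\int_{E_s}G_i(x,z,t-s)\,dz\ge c_*(s/t)^{\nu_i}$.
\item[{\rm (ii)}] If $\varphi(z)\ge\psi(|z|^2)\ge0$, then $[S_i(t)\varphi](x)\ge c_*t^{-\nu_i}\int_0^t\sigma^{\nu_i-1}\psi(\sigma)\,d\sigma$.
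\item[{\rm (iii)}] If $\varphi\ge0$ does not vanish almost everywhere and $t\ge1$, then $[S_i(t)\varphi](x)\ge c_\varphi t^{-\nu_i}$,
where $c_\varphi>0$ is independent of $x$ and $t$.
\end{itemize}
\end{lemma}
{\bf Proof.}
We use \eqref{eq:2.2} in the cone $\Omega'$ generated by $E$. If $s\le t/2$, then
$G_i(x,z,t-s)\ge ct^{-N/2}(s/t)^{\gamma_i/2}$ for $z\in E_s$. Since $|E_s|=cs^{N/2}$, assertion (i) follows in this case.

Let $s>t/2$. The point $x':=\sqrt{s/t}\,x$ lies in $E_s$, and $|x-x'|\le2\sqrt{t-s}$. By convexity, the ball
$$
B:=x'+\sqrt{(t-s)/s}\,(E_s-x')
$$
is contained in $E_s$. It has volume $c(t-s)^{N/2}$. For $z\in B$ we have $|x-z|\le3\sqrt{t-s}$ and $|x|,|z|\ge\sqrt{t-s}/2$.
Thus $G_i(x,z,t-s)\ge c(t-s)^{-N/2}$ on $B$, and (i) follows.

For $z\in\Omega'$ with $|z|^2\le t$ we have $G_i(x,z,t)\ge c|z|^{\gamma_i}t^{-\nu_i}$, which gives (ii).
For (iii), choose a compact set $D\subset\Omega\setminus\{0\}$ with $\int_D\varphi\,dz>0$, and apply \eqref{eq:2.2} in the cone generated by $D\cup E$.
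$\Box$\vspace{5pt}

We close this section with Motzkin's transposition theorem (see \cite[Corollary~7.1k]{Sch}).
\begin{lemma}
\label{Lemma:2.5}
Let $a_j$ and $b_l$ be finitely many affine functions on a Euclidean space. Suppose that no point satisfies all the inequalities $a_j>0$ and $b_l\ge0$.
Then there are numbers $\zeta_j,\xi_l,\delta\ge0$ such that $\sum\zeta_ja_j+\sum\xi_lb_l\equiv-\delta$, and either $\delta>0$ or $\zeta\neq0$.
\end{lemma}

\section{Parabolic systems with monotone nonlinearities}
Throughout this section $F$ is any function satisfying (F). The constants $c_*$ and $C_*$ are those of Lemmas~\ref{Lemma:2.3} and \ref{Lemma:2.4}.
They depend only on $\Omega$, $E$, the $d_i$ and the boundary conditions.

\subsection{Two-sided estimates of the solutions}
\begin{theorem}
\label{Theorem:3.1}
Let $u$ be the minimal solution of \eqref{eq:1.1}, and let $\psi=(\psi_1,\dots,\psi_k)$ be nonnegative and nonincreasing.
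\begin{itemize}
\item[{\rm (i)}] If $u_0(x)\le\psi(|x|^2)$ and $y$ is a supersolution of \eqref{eq:2.3} with $K=C_*$, then
\begin{equation}
\label{eq:3.1}
u(x,t)\le y(s)\quad\mbox{whenever}\quad x\in\Omega,\quad 0<t\le s\le t+|x|^2 .
\end{equation}
\item[{\rm (ii)}] If $u_0(x)\ge\psi(|x|^2)$, then $u(x,t)\ge y^{c_*}(t)$ for $t>0$ and $x\in E_t$.
\end{itemize}
In particular, if $u_0(x)=\psi(|x|^2)$, then
\begin{equation}
\label{eq:3.2}
y_i^{c_*}(t)\le\sup_{x\in\Omega}u_i(x,t)\le y_i^{C_*}(t),\qquad t>0,\quad i=1,\dots,k .
\end{equation}
\end{theorem}
{\bf Proof.}
We prove (i) by showing that every iterate $u^{(m)}$ satisfies \eqref{eq:3.1}. This is clear for $m=0$. Suppose that it holds for some $m$.
By (F), the functions $H=F_i(u^{(m)})$ and $f=F_i(y)$ satisfy the assumption of Lemma~\ref{Lemma:2.3}~(ii).
Hence, for $t\le s\le t+|x|^2$,
$$
u_i^{(m+1)}(x,t)\le C_*s^{-\nu_i}\int_0^s\left[\sigma^{\nu_i-1}\psi_i(\sigma)+\sigma^{\nu_i}F_i(y(\sigma))\right]d\sigma\le y_i(s).
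$$
Letting $m\to\infty$ proves (i).

For (ii), let $y^{(m)}$ be the iterates for \eqref{eq:2.3} with $K=c_*$. Suppose that $u^{(m)}(\cdot,s)\ge y^{(m)}(s)$ on $E_s$ for all $s>0$,
as is true for $m=0$. By (F) and Lemma~\ref{Lemma:2.4}, for $x\in E_t$ we have
$$
u_i^{(m+1)}(x,t)\ge[S_i(t)u_{i,0}](x)+\int_0^tF_i(y^{(m)}(s))\int_{E_s}G_i(x,z,t-s)\,dz\,ds\ge y_i^{(m+1)}(t).
$$
Assertion (ii) follows by induction.
$\Box$
\begin{remark}
\label{Remark:3.1}
No boundedness or decay of $\psi$ is assumed. So, up to the constants $c_*$ and $C_*$, estimate \eqref{eq:3.2} reduces several other questions to
\eqref{eq:2.3}: the life span, the effect of slowly decaying data, and the admissible strength of a point singularity.
For the system in {\rm (B)} the last question was answered in {\rm\cite{FI}}.
\end{remark}

\subsection{Existence of global-in-time solutions}
We first record a lower bound for data without symmetry.
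\begin{lemma}
\label{Lemma:3.1}
Let $\varphi=(\varphi_1,\dots,\varphi_k)\ge0$ be bounded, with no component vanishing almost everywhere. There is $c_\varphi\in(0,1]$ with the following property.
If $\varepsilon>0$ and $T:=T(\varepsilon\varphi)>1$, then
\begin{equation}
\label{eq:3.3}
z_i'+\frac{\nu_i}{t}z_i=c_*F_i(z),\qquad z_i(1)=c_\varphi\varepsilon,\qquad i=1,\dots,k,
\end{equation}
has a positive $C^1$ solution on $[1,T)$. It satisfies $z(t)\le u(x,t)$ for $x\in E_t$, where $u$ is the minimal solution with data $\varepsilon\varphi$.
\end{lemma}
{\bf Proof.}
Take $c_\varphi\le1$ such that Lemma~\ref{Lemma:2.4}~(iii) holds for every component. Define $z^{(0)}=0$ and
$$
z_i^{(m+1)}(t):=t^{-\nu_i}\left[c_\varphi\varepsilon+c_*\int_1^ts^{\nu_i}F_i(z^{(m)}(s))\,ds\right],\qquad t\ge1 .
$$
By Lemma~\ref{Lemma:2.4}~(i), (iii) and induction, $z^{(m)}(t)\le u(x,t)$ for $x\in E_t$. The increasing limit $z$ is therefore locally bounded in $[1,T)$.
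It solves the integral equation, so it is $C^1$ and satisfies \eqref{eq:3.3}.
$\Box$\vspace{5pt}

We can now answer the Fujita problem.
\begin{theorem}
\label{Theorem:3.2}
Assume {\rm (F)}. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] Problem \eqref{eq:1.1} has a positive global-in-time solution for some bounded $u_0$.
\item[{\rm (b)}] For some $t_0>0$, system \eqref{eq:1.2} has a solution $y:[t_0,\infty)\to(0,\infty)^k$.
\item[{\rm (c)}] For some $t_0>0$ and $\eta>0$, there is a $C^1$ function $y:[t_0,\infty)\to(0,\infty)^k$ such that
$y_i'+\nu_iy_i/t\ge\eta F_i(y)$ for all $i$.
\item[{\rm (d)}] For every bounded $\varphi\ge0$ with bounded support, $T(\varepsilon\varphi)=\infty$ for all sufficiently small $\varepsilon>0$.
\end{itemize}
\end{theorem}
{\bf Proof.}
Assume (a). By Lemma~\ref{Lemma:2.2} we have $T(u_0)=\infty$. Lemma~\ref{Lemma:3.1} gives a positive solution $z$ of \eqref{eq:3.3} on $[1,\infty)$.
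Then $y(t):=z(t/c_*)$ solves \eqref{eq:1.2} on $[c_*,\infty)$, and (b) holds. Clearly (b) implies (c), and (d) implies (a).

Assume (c), and put $a:=y(t_0)$. Choose $L\ge C_*/\eta$ so large that $t_1:=t_0/L$ satisfies $C_*t_1F_i(a)\le a_i/2$ for all $i$. Set
$$
\overline{y}(t):=a\quad\mbox{for }0<t\le t_1,\qquad \overline{y}(t):=y(Lt)\quad\mbox{for }t>t_1 .
$$
For $t>t_1$ we have $(t^{\nu_i}\overline{y}_i)'\ge L\eta\,t^{\nu_i}F_i(\overline{y})\ge C_*t^{\nu_i}F_i(\overline{y})$.
Together with the choice of $t_1$, this yields
\begin{equation}
\label{eq:3.4}
\overline{y}_i(t)\ge\frac{a_i}{2}\min\{1,(t_1/t)^{\nu_i}\}+C_*t^{-\nu_i}\int_0^ts^{\nu_i}F_i(\overline{y}(s))\,ds,\qquad t>0 .
\end{equation}
Let $\varphi$ be as in (d). Then $\varepsilon\varphi_i(x)\le\psi_i(|x|^2)$ with $\psi_i=\varepsilon R\chi_{(0,R)}$ and $R$ large, and
\begin{equation}
\label{eq:3.5}
C_*t^{-\nu_i}\int_0^ts^{\nu_i-1}\psi_i(s)\,ds\le C_0\,\varepsilon(1+t)^{-\nu_i},
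\end{equation}
where $C_0$ is independent of $\varepsilon$ and $t$. By \eqref{eq:3.4} and \eqref{eq:3.5}, for small $\varepsilon$ the function $\overline{y}$ is a supersolution of
\eqref{eq:2.3} with $K=C_*$. Theorem~\ref{Theorem:3.1}~(i) gives $u(x,t)\le\overline{y}(t)$, and (d) follows.
$\Box$
\begin{remark}
\label{Remark:3.2}
{\rm (i)} The proof compares $u$ and $y$ in both directions. Hence the equivalence of {\rm (a)} and {\rm (b)} remains true if both solutions are required to be bounded,
or to tend to zero uniformly as $t\to\infty$.
\newline
{\rm (ii)} We have used only Lemma~{\rm\ref{Lemma:2.1}} and $S_i(t)1\le1$. By Aronson's estimates {\rm\cite{A}}, all our results hold in $\R^N$ with $d_i\Delta$ replaced by
uniformly elliptic operators ${\rm div}(A_i(x)\nabla\,\cdot\,)$ with bounded measurable symmetric coefficients.
\end{remark}

For a single equation, Theorem~\ref{Theorem:3.2} removes the convexity and scaling hypotheses mentioned in (A).
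\begin{corollary}
\label{Corollary:3.1}
Let $k=1$ and $\nu=\nu_1$. Assume {\rm (F)} and $F>0$ in $(0,\infty)$. Then \eqref{eq:1.1} has a positive global-in-time solution if and only if
$$
\int_1^\infty\frac{ds}{F(s)}=\infty\qquad\mbox{or}\qquad\int_0^1\frac{F(s)}{s^{2+1/\nu}}\,ds<\infty .
$$
\end{corollary}
{\bf Proof.}
Under the first condition, a positive solution of $y'=F(y)$ satisfies (c). Under the second, $t^\nu F(2t^{-\nu})$ is integrable on $(1,\infty)$. For small $\eta$ the function
$$
y(t):=t^{-\nu}\left[1+\eta\int_1^ts^\nu F(2s^{-\nu})\,ds\right]
$$
is at most $2t^{-\nu}$, and so it satisfies (c).

Suppose that both conditions fail and that $y$ is as in (b). Put $M=t^\nu y$. Since $y'\ge-\nu y/t$,
$$
-\frac{d}{dt}M^{-1/\nu}=\frac{F(y)}{\nu t\,y^{1+1/\nu}}\ge-\frac{F(y)\,y'}{\nu^2y^{2+1/\nu}} .
$$
Hence $\int_{y(t)}^{y(t_0)}F(s)s^{-2-1/\nu}\,ds\le\nu^2M(t_0)^{-1/\nu}$, and $y\ge\delta$ for some $\delta>0$.
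The function $s/F(s)\le2\int_{s/2}^\infty d\sigma/F(\sigma)$ is bounded on $[\delta,\infty)$. Therefore $y'\ge F(y)/2$ for large $t$, and $y$ blows up in finite time.
This is a contradiction.
$\Box$

\section{Parabolic systems with power nonlinearities}
For $p\in[0,\infty)^k$ write $u^p:=\prod_ju_j^{p_j}$, with $0^0=1$. In this section
\begin{equation}
\label{eq:4.1}
F_i(u)=\sum_{p\in\Pc_i}c_{i,p}\,u^p,\qquad c_{i,p}>0,
\end{equation}
where each $\Pc_i$ is a finite subset of $[0,\infty)^k$. We call a pair $(i,p)$ with $p\in\Pc_i$ a \emph{term}.
We denote by $e_i$ the $i$-th unit vector, and by $|\lambda|$ the sum of the entries of a nonnegative vector $\lambda$.

Write $j\to i$ if $p_j>0$ for some $p\in\Pc_i$. The strongly connected components of this directed graph on $\{1,\dots,k\}$ are called \emph{classes}.
A class $\Cc$ is \emph{tame} if there are $\vartheta_j>0$ $(j\in\Cc)$ such that
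\begin{equation}
\label{eq:4.2}
\sum_{j\in\Cc}p_j\vartheta_j\le\vartheta_i\qquad\mbox{for every term $(i,p)$ with $i\in\Cc$}.
\end{equation}
Otherwise it is \emph{explosive}. If each $F_i$ is a single product, then by the Perron--Frobenius theorem a class is explosive exactly when the corresponding block of the
matrix of exponents has spectral radius greater than one.

Let $I$ be the set of indices that belong to an explosive class or from which such a class can be reached.
If $i\in I$ and $j\to i$, then $j\in I$. Thus the equations with $i\in I$ form a closed subsystem.

\subsection{Existence of global-in-time solutions}
The first lemma shows that the other equations play no role. Its proof is the scalar reduction of \cite{IKS}.
\begin{lemma}
\label{Lemma:4.1}
Let $u_0$ be bounded, $T<\infty$, and let $u$ be the minimal solution. If $u_i$ is bounded in $\Omega\times(0,T)$ for all $i\in I$, then so is $u$.
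\end{lemma}
{\bf Proof.}
We treat the classes outside $I$ one at a time, each after those from which it can be reached. Such a class $\Cc$ is tame, and the components outside $\Cc$
that enter its equations are already known to be bounded. By \eqref{eq:4.2} there is $B>0$ such that, for $w\ge1$, $t<T$ and all $m$,
$$
u_j^{(m)}\le w^{\vartheta_j}\,\,\,(j\in\Cc)\quad\mbox{implies}\quad F_i(u^{(m)})\le B\vartheta_iw^{\vartheta_i}\,\,\,(i\in\Cc).
$$
Let $w(t)=w_0e^{Bt}$, where $w_0\ge1$ and $w_0^{\vartheta_i}\ge\|u_{i,0}\|_{L^\infty(\Omega)}$ for $i\in\Cc$. Since
$w_0^{\vartheta_i}+B\vartheta_i\int_0^tw^{\vartheta_i}ds=w(t)^{\vartheta_i}$, induction on $m$ gives $u_i^{(m)}\le w^{\vartheta_i}$ for $i\in\Cc$.
$\Box$\vspace{5pt}

For a family $\lambda=(\lambda_{i,p})\ge0$ indexed by the terms, put
\begin{equation}
\label{eq:4.3}
\Lambda_i:=\sum_{p\in\Pc_i}\lambda_{i,p},\qquad\mu:=\sum_{(i,p)}\lambda_{i,p}\,(p-e_i).
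\end{equation}
Let $z$ be a positive solution of \eqref{eq:3.3}, and set $M_i:=t^{\nu_i}z_i$. Then $M_i$ is nondecreasing, and $M_i'/M_i\ge cz^{p-e_i}$ for every term $(i,p)$.
If $|\lambda|=1$, the arithmetic--geometric mean inequality gives
\begin{equation}
\label{eq:4.4}
\sum_i\Lambda_i\frac{M_i'}{M_i}\ge\prod_i\left(\frac{M_i'}{M_i}\right)^{\Lambda_i}\ge cz^\mu=c\,t^{-\mu\cdot\nu}M^\mu ,
\end{equation}
where $\mu\cdot\nu=\sum_i\mu_i\nu_i$, and $z^\mu$ and $M^\mu$ denote the corresponding products of powers.
\begin{lemma}
\label{Lemma:4.2}
Assume that $I=\{1,\dots,k\}$. Let $z$ be a positive solution of \eqref{eq:3.3} on $[1,T)$, with $\epsilon:=c_\varphi\varepsilon\le1$. Then
\begin{equation}
\label{eq:4.5}
M_i(t)\le(Ct/\epsilon)^C,\qquad1\le t<2^{-k}T,\quad i=1,\dots,k,
\end{equation}
where $C$ is independent of $\epsilon$ and $T$.
\end{lemma}
{\bf Proof.}
Let $\Cc$ be an explosive class. Apply Lemma~\ref{Lemma:2.5} to the inequalities $\vartheta_j>0$ and \eqref{eq:4.2}.
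They are homogeneous, so $\delta=0$ and $\zeta\neq0$. We obtain $\lambda\ge0$, supported on the terms with $i\in\Cc$, such that $\mu_j=\zeta_j$ for $j\in\Cc$.
For $j\notin\Cc$ we have $\mu_j\ge0$ by \eqref{eq:4.3}.

We may assume that $\mu_j>0$ for all $j\in\Cc$. Indeed, if not, then by strong connectivity there are $j,m\in\Cc$ and $p\in\Pc_m$ with $\mu_j=0$, $\mu_m>0$ and $p_j>0$.
A small increase of $\lambda_{m,p}$ makes $\mu_j$ positive and keeps the positive entries of $\mu$ positive. We repeat this finitely many times, and then normalize so that $|\lambda|=1$.

Choose $\eta>0$ with $\mu\ge\eta\Lambda$, and put $W:=M^\Lambda$. Since $M_j\ge\epsilon$ for all $j$, \eqref{eq:4.4} gives
$W'/W\ge c(\epsilon/t)^CW^\eta$. Integrating $-(W^{-\eta})'\ge c(\epsilon/t)^C$ over $(t,2t)$, we obtain $W(t)\le(Ct/\epsilon)^C$ for $2t<T$.
This proves the bound in \eqref{eq:4.5} for $2t<T$ and for those $i$ with $\Lambda_i>0$.

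If $p\in\Pc_i$ and $p_j>0$, then for $2t<T$,
$$
M_i(2t)\ge c\int_t^{2t}s^{\nu_i}z(s)^p\,ds\ge c(\epsilon/t)^CM_j(t)^{p_j}.
$$
So the bound passes from $i$ to $j$ whenever $j\to i$, at the cost of halving the time interval.
From every index there is a path of length less than $k$ to an index with $\Lambda_i>0$, for some explosive class. Hence \eqref{eq:4.5} holds.
$\Box$
\begin{theorem}
\label{Theorem:4.1}
Let $F$ be given by \eqref{eq:4.1}. Problem \eqref{eq:1.1} has a positive global-in-time solution if and only if there is $\theta\in\R^I$ such that, for every $i\in I$ and every $p\in\Pc_i$,
\begin{equation}
\label{eq:4.6}
\theta_i\le\nu_i,\qquad p\cdot\theta\ge\theta_i+1,\qquad\mbox{and}\qquad p\cdot\theta>\theta_i+1\,\,\mbox{ if }\,\,\theta_i=\nu_i .
\end{equation}
Here $\theta_i\le\nu_i$ is required also when $\Pc_i$ is empty, and the condition is void if $I$ is empty.
\end{theorem}
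{\bf Proof.}
By Lemma~\ref{Lemma:4.1} we may assume that $I=\{1,\dots,k\}$.

Let $\theta$ satisfy \eqref{eq:4.6}. Choose $\beta>0$ such that $p\cdot\theta\ge\theta_i+1+\beta$ for all terms with $\theta_i=\nu_i$. For $t\ge1$ set
$$
y_i(t):=t^{-\theta_i}\quad\mbox{if }\theta_i<\nu_i,\qquad
y_i(t):=t^{-\nu_i}(2-t^{-\beta})\quad\mbox{if }\theta_i=\nu_i .
$$
Then $y_i'+\nu_iy_i/t$ equals $(\nu_i-\theta_i)t^{-\theta_i-1}$ in the first case and $\beta t^{-\theta_i-1-\beta}$ in the second.
Since $y^p\le Ct^{-p\cdot\theta}$, condition (c) of Theorem~\ref{Theorem:3.2} holds. Hence a positive global-in-time solution exists.

Conversely, suppose that such a solution exists and that \eqref{eq:4.6} has no solution. In terms of the affine functions
$g_i:=\nu_i-\theta_i$ and $h_{i,p}:=p\cdot\theta-\theta_i-1$, condition \eqref{eq:4.6} reads
$$
g_i\ge0,\qquad h_{i,p}\ge0,\qquad g_i+h_{i,p}>0 .
$$
We apply Lemma~\ref{Lemma:2.5} and collect the multipliers of each $g_i$ and each $h_{i,p}$. This gives $\mu,\lambda,\delta\ge0$ such that
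\begin{equation}
\label{eq:4.7}
\sum_i\mu_ig_i+\sum_{(i,p)}\lambda_{i,p}h_{i,p}\equiv-\delta ,
\end{equation}
and one of the following holds:
\begin{equation}
\label{eq:4.8}
\delta>0,\qquad\mbox{or}\qquad\mu_m>0\,\mbox{ and }\,\Lambda_m>0\,\mbox{ for some }m .
\end{equation}
The linear part of \eqref{eq:4.7} shows that $\mu$ is given by \eqref{eq:4.3}. The constant part gives $\delta=|\lambda|-\mu\cdot\nu$.
By \eqref{eq:4.8} we have $\lambda\ne0$, and we normalize so that $|\lambda|=1$.

Lemma~\ref{Lemma:3.1} provides a positive solution $z$ of \eqref{eq:3.3} on $[1,\infty)$, and we may take $z_i(1)\le1$. Put $X_i:=tM_i'/M_i\ge0$.
By \eqref{eq:4.4} and Lemma~\ref{Lemma:4.2},
\begin{equation}
\label{eq:4.9}
\prod_iX_i^{\Lambda_i}\ge c\,t^\delta M^\mu,\qquad\int_1^TX_i\,\frac{dt}{t}\le C\log T\quad\mbox{for }T\ge2 .
\end{equation}
If $\delta>0$, then H\"older's inequality and $M_i\ge c$ give $T^\delta-1\le C\log T$ for all $T\ge2$, which is false.

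Otherwise let $m$ be as in \eqref{eq:4.8}, and put $\tilde X_m:=X_mM_m^{-\mu_m/\Lambda_m}$. Then
$$
\int_1^\infty\tilde X_m\,\frac{dt}{t}=\int_1^\infty M_m^{-1-\mu_m/\Lambda_m}M_m'\,dt<\infty,
\qquad
\tilde X_m^{\Lambda_m}\prod_{i\ne m}X_i^{\Lambda_i}\ge c .
$$
H\"older's inequality and \eqref{eq:4.9} yield $\log T\le C(\log T)^{1-\Lambda_m}$ for all $T\ge2$. This is false as well, and the theorem is proved.
$\Box$

\subsection{Life span of small solutions}
Assume now that $I$ is nonempty and that all the $\nu_i$ equal the same number $\nu$. Define
\begin{equation}
\label{eq:4.10}
\kappa:=\max_{\theta\in(-\infty,1]^I}\,\,\min_{i\in I,\,p\in\Pc_i}\,(p\cdot\theta-\theta_i).
\end{equation}
This is a feasible linear program. Its dual is to minimize $|\mu|$ among all $\lambda\ge0$, supported on the terms with $i\in I$, such that $|\lambda|=1$ and $\mu\ge0$.
The dual is feasible by the proof of Lemma~\ref{Lemma:4.2}. Hence both optima are attained and equal $\kappa$.

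By Theorem~\ref{Theorem:4.1}, a positive global-in-time solution exists if $\kappa\nu>1$ and does not exist if $\kappa\nu<1$.
Thus $1+\kappa$ plays the role of the exponent $p$ in (A). The next theorem shows that it also governs the life span.
For the single equation and for cyclic systems in $\R^N$, see \cite{LN} and \cite{FIW}.
\begin{theorem}
\label{Theorem:4.2}
Let $0<\kappa\nu<1$. Let $\varphi\ge0$ be bounded with bounded support, and assume that no component of $\varphi$ vanishes almost everywhere. Then, for all sufficiently small $\varepsilon>0$,
\begin{equation}
\label{eq:4.11}
c\,\varepsilon^{-\frac{\kappa}{1-\kappa\nu}}\le T(\varepsilon\varphi)\le C\,\varepsilon^{-\frac{\kappa}{1-\kappa\nu}}|\log\varepsilon|^{\frac1{1-\kappa\nu}} .
\end{equation}
\end{theorem}
{\bf Proof.}
By Lemma~\ref{Lemma:4.1} we may again assume that $I=\{1,\dots,k\}$. Let $\theta$ be a maximizer in \eqref{eq:4.10}, let $C_0$ be as in \eqref{eq:3.5}, and put
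$$
w(t):=\varepsilon(1+t)^{-\nu}\le1,\qquad y_i:=2C_0w^{\theta_i}.
$$
Since $\theta_i\le1$, the left side of \eqref{eq:3.5} is at most $y_i/2$. Furthermore $F_i(y)\le Cw^{\theta_i+\kappa}$.
Using $s/t\le(1+s)/(1+t)$ for $s\le t$, and $\nu-\nu(\theta_i+\kappa)>-1$, we find
$$
C_*t^{-\nu}\int_0^ts^\nu F_i(y(s))\,ds\le C(1+t)w(t)^{\theta_i+\kappa}\le\frac{y_i(t)}2
$$
as long as $(1+t)^{1-\kappa\nu}\le c\varepsilon^{-\kappa}$. Setting $y_i=\infty$ for larger $t$, we obtain a supersolution of \eqref{eq:2.3} with $K=C_*$.
Theorem~\ref{Theorem:3.1}~(i) gives the lower bound in \eqref{eq:4.11}.

For the upper bound, let $z$ be given by Lemma~\ref{Lemma:3.1}, and let $\lambda$ be a minimizer of the dual problem, so that $|\mu|=\kappa$.
By \eqref{eq:4.4} we have $\sum_i\Lambda_iM_i'/M_i\ge c\varepsilon^\kappa t^{-\kappa\nu}$. We integrate this and use Lemma~\ref{Lemma:4.2} to obtain
$$
\varepsilon^\kappa\left(t^{1-\kappa\nu}-1\right)\le C\log(Ct/\varepsilon),\qquad1\le t<2^{-k}T(\varepsilon\varphi).
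$$
It follows that $\varepsilon^\kappa t^{1-\kappa\nu}\le C|\log\varepsilon|$ for all such $t$. This proves \eqref{eq:4.11}.
$\Box$

\subsection{Examples}
We begin with the cyclic system, for arbitrary diffusion coefficients and any mixture of boundary conditions. Indices are taken modulo $k$.
\begin{corollary}
\label{Corollary:4.1}
Let $F_i(u)=u_{i+1}^{p_i}$ with $p_i>0$ and $p_1\cdots p_k>1$. Define $\alpha\in\R^k$ by $p_i\alpha_{i+1}=\alpha_i+1$.
Then \eqref{eq:1.1} has a positive global-in-time solution if and only if $\alpha_i<\nu_i$ for all $i$.
\end{corollary}
{\bf Proof.}
There is one class, and it is explosive. If $\alpha_i<\nu_i$ for all $i$, then $\theta=\alpha$ satisfies \eqref{eq:4.6}.
Conversely, let $\theta$ satisfy \eqref{eq:4.6}, and put $\xi=\theta-\alpha$. Then $\xi_i\le p_i\xi_{i+1}$ for all $i$.
Going around the cycle, we see that $\xi\ge0$, and that $\xi=0$ as soon as one entry vanishes.
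If $\alpha_i\ge\nu_i$ for some $i$, then $\theta=\alpha$ and $\theta_i=\nu_i$. This contradicts the last condition in \eqref{eq:4.6}.
$\Box$\vspace{5pt}

The next example shows that a critical case may admit global-in-time solutions, and that the logarithm in \eqref{eq:4.11} can occur.
\begin{corollary}
\label{Corollary:4.2}
Let $\Omega=\R^N$, $\nu=N/2$ and $F(u)=(u_1u_2^q,\,u_1^au_2^b)$, where $q,a>0$, $b\ge0$ and $a/2+b>1+1/\nu$.
A positive global-in-time solution exists if and only if $q\ge2/N$. If $q<2/N$, then $\kappa=q$, and $T(\varepsilon\varphi)$ is comparable to the right side of \eqref{eq:4.11}.
\end{corollary}
{\bf Proof.}
There is one class, and it is explosive. Condition \eqref{eq:4.6} requires $q\nu\ge q\theta_2\ge1$. If $q\nu\ge1$, it holds with $\theta_2=\nu$ and $\theta_1$ slightly less than $\nu$.

Let $q\nu<1$. Then the maximum in \eqref{eq:4.10} is attained at $\theta=(1,1)$, and $\kappa=q$. With $w$ and $C_0$ as in the proof of Theorem~\ref{Theorem:4.2}, put
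$$
y_1:=2C_0we^{A},\qquad y_2:=2C_0w,\qquad A(t):=C_*\int_0^ty_2(s)^q\,ds .
$$
Using $s/t\le(1+s)/(1+t)$, we have
$$
C_*t^{-\nu}\int_0^ts^\nu y_1y_2^q\,ds\le2C_0w(t)\left(e^{A(t)}-1\right).
$$
As long as $A\le|\log\varepsilon|/2$, we have $e^A\le w^{-1/2}$. Then $y_1^ay_2^b\le Cw^{a/2+b}$, and for small $\varepsilon$,
$$
C_*t^{-\nu}\int_0^ts^\nu y_1^ay_2^b\,ds\le C\varepsilon^{a/2+b-1}w(t)\le C_0w(t).
$$
By \eqref{eq:3.5}, $y$ is a supersolution of \eqref{eq:2.3} on this time interval. Since $A(t)\le C\varepsilon^q(1+t)^{1-q\nu}$, Theorem~\ref{Theorem:3.1}~(i) gives
$T(\varepsilon\varphi)\ge c(\varepsilon^{-q}|\log\varepsilon|)^{1/(1-q\nu)}$.
$\Box$
\begin{remark}
\label{Remark:4.1}
For $q=2/N$ the sufficient condition in {\rm (D)} fails, although positive global-in-time solutions exist.
So that condition is not necessary in every borderline case, and the optimality statement in {\rm\cite[Remark~4.1]{IKS}} needs this exception.
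\end{remark}

Our last example has three strongly coupled components.
\begin{corollary}
\label{Corollary:4.3}
Let $\Omega$ be a half-plane and $F(u)=(u_2u_3,\,u_3u_1,\,u_1u_2)$. A positive global-in-time solution exists if and only if at least two components satisfy the Dirichlet condition.
\end{corollary}
{\bf Proof.}
There is one class, and it is explosive. We have $\nu_i=3/2$ under the Dirichlet condition and $\nu_i=1$ under the Neumann condition.
If $\nu_1=\nu_2=3/2$, then $\theta=(5/4,5/4,1)$ satisfies \eqref{eq:4.6}.

Let $\nu_2=\nu_3=1$, and suppose that $\theta$ satisfies \eqref{eq:4.6}. Adding the inequalities $p\cdot\theta\ge\theta_i+1$ in pairs, we obtain $\theta_i\ge1$ for all $i$.
Hence $\theta_2=\theta_3=1$, and then $\theta_1=1$. The last condition in \eqref{eq:4.6} now fails for $i=2$. The remaining cases follow by symmetry.
$\Box$

\begin{thebibliography}{99}
\bibitem{A} D.~G. Aronson, Bounds for the fundamental solution of a parabolic equation, Bull. Amer. Math. Soc. {\bf 73} (1967), 890--896.

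\bibitem{BL} C. Bandle and H.~A. Levine, On the existence and nonexistence of global solutions of reaction-diffusion equations in sectorial domains, Trans. Amer. Math. Soc. {\bf 316} (1989), 595--622.

\bibitem{DL} K. Deng and H.~A. Levine, The role of critical exponents in blow-up theorems: the sequel, J. Math. Anal. Appl. {\bf 243} (2000), 85--126.

\bibitem{EH} M. Escobedo and M.~A. Herrero, Boundedness and blow up for a semilinear reaction-diffusion system, J. Differential Equations {\bf 89} (1991), 176--202.

\bibitem{EL} M. Escobedo and H.~A. Levine, Critical blowup and global existence numbers for a weakly coupled system of reaction-diffusion equations, Arch. Rational Mech. Anal. {\bf 129} (1995), 47--100.

\bibitem{FLU} M. Fila, H.~A. Levine and Y. Uda, A Fujita-type global existence--global non-existence theorem for a system of reaction diffusion equations with differing diffusivities, Math. Methods Appl. Sci. {\bf 17} (1994), 807--835.

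\bibitem{FI} Y. Fujishima and K. Ishige, Optimal singularities of initial functions for solvability of a semilinear parabolic system, J. Math. Soc. Japan {\bf 74} (2022), 591--627.

\bibitem{F} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 13} (1966), 109--124.

\bibitem{FIW} K. Fujiwara, M. Ikeda and Y. Wakasugi, Lifespan of solutions for a weakly coupled system of semilinear heat equations, Tokyo J. Math. {\bf 43} (2020), 163--180.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, Ast\'erisque {\bf 336} (2011).

\bibitem{H} K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, Proc. Japan Acad. {\bf 49} (1973), 503--505.

\bibitem{IKS} K. Ishige, T. Kawakami and M. Sier\.{z}\c{e}ga, Supersolutions for a class of nonlinear parabolic systems, J. Differential Equations {\bf 260} (2016), 6084--6107.

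\bibitem{KST} K. Kobayashi, T. Sirao and H. Tanaka, On the growing up problem for semilinear heat equations, J. Math. Soc. Japan {\bf 29} (1977), 407--424.

\bibitem{LRSV} R. Laister, J.~C. Robinson, M. Sier\.{z}\c{e}ga and A. Vidal-L\'opez, A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 1519--1538.

\bibitem{LS} R. Laister and M. Sier\.{z}\c{e}ga, A blow-up dichotomy for semilinear fractional heat equations, Math. Ann. {\bf 381} (2021), 75--90.

\bibitem{LN} T.-Y. Lee and W.-M. Ni, Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem, Trans. Amer. Math. Soc. {\bf 333} (1992), 365--378.

\bibitem{L} H.~A. Levine, A Fujita type global existence--global nonexistence theorem for a weakly coupled system of reaction-diffusion equations, Z. Angew. Math. Phys. {\bf 42} (1991), 408--430.

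\bibitem{LM} H.~A. Levine and P. Meier, The value of the critical exponent for reaction-diffusion equations in cones, Arch. Rational Mech. Anal. {\bf 109} (1990), 73--80.

\bibitem{M} M. Majdoub, On a Fujita-type conjecture of Levine for degenerate weakly coupled parabolic systems, preprint (2026), arXiv:2612.05166.

\bibitem{QS} P. Quittner and Ph. Souplet, Superlinear Parabolic Problems. Blow-up, Global Existence and Steady States, 2nd ed., Birkh\"auser, Cham, 2019.

\bibitem{R} J. Renc{\l}awowicz, Global existence and blow-up for a completely coupled Fujita type system, Appl. Math. (Warsaw) {\bf 27} (2000), 203--218.

\bibitem{Sch} A. Schrijver, Theory of Linear and Integer Programming, Wiley, Chichester, 1986.

\bibitem{S} S. Sugitani, On nonexistence of global solutions for some nonlinear integral equations, Osaka J. Math. {\bf 12} (1975), 45--51.

\bibitem{U} Y. Uda, The critical exponent for a weakly coupled system of the generalized Fujita type reaction-diffusion equations, Z. Angew. Math. Phys. {\bf 46} (1995), 366--383.
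\end{thebibliography}

\end{document}
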